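\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\claim}[1]{\medskip\textit{Claim #1.}}
\newcommand{\case}[1]{\medskip\textbf{Case #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}

\title{The co-degree threshold above which parity is the only obstruction to perfect matchings in $k$-partite $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $k$-partite $k$-graph with partition classes of size $n$, where $k\ge 3$. For large $n$, Lu, Wang and Yu determined which such $H$ with minimum co-degree at least $\lfloor n/2\rfloor$ have no perfect matching. We prove, for every $n$, that if the minimum co-degree exceeds $n/3$, then $H$ has a perfect matching unless some set of odd size meets every edge in an even number of vertices. The bound is best possible for all $k,n\ge 3$. More generally, for $n\ge 3$ it suffices that the minimum degrees of three types of $(k-1)$-sets sum to more than $n$, or that those of two types sum to at least $n$.
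\end{abstract}

\section{Introduction}

A {\it $k$-graph} $H$ has a vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$, its edges. A set of pairwise disjoint edges is a {\it matching}, and it is {\it perfect} if it covers $V(H)$. We study {\it $k$-partite} $k$-graphs: $V(H)$ is divided into {\it partition classes} $V_1,\ldots,V_k$, always of the same size $n$, and each edge takes one vertex from each class. A set with at most one vertex in each class is {\it legal}, and its {\it degree} is the number of edges containing it. We write $a_i$ for the least degree of a legal $(k-1)$-set disjoint from $V_i$, and number the classes so that $a_1\ge\cdots\ge a_k$. The {\it minimum co-degree} is $\delta_{k-1}(H)=a_k$.

A {\it parity obstruction} in $H$ is a set $D\subseteq V(H)$ of odd size that meets every edge in an even number of vertices. Clearly it rules out a perfect matching. Given sets $D_i\subseteq V_i$ of sizes $d_i$, let $H_0(d_1,\ldots,d_k;k,n)$ have as edges all legal $k$-sets that meet $\bigcup_i D_i$ evenly. Thus $H$ has a parity obstruction exactly when it is a subgraph of some $H_0(d_1,\ldots,d_k;k,n)$ with $\sum_i d_i$ odd.

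K\"uhn and Osthus \cite{KO} showed that the co-degree threshold for a perfect matching is $(1/2+o(1))n$. Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} proved that $a_1>n/2$ and $a_2\ge n/2$ suffice. Answering a question of R\"odl and Ruci\'nski \cite{RR}, Lu, Wang and Yu found the exact threshold for large $n$.

\begin{theorem}[Lu, Wang and Yu \cite{LWY}]\label{lwy}
Let $k\ge 3$, let $n$ be sufficiently large, and suppose $\delta_{k-1}(H)\ge\lfloor n/2\rfloor$. Then $H$ has no perfect matching if and only if either $k$ is odd, $n\equiv 2\pmod 4$ and $H\cong H_0(n/2,\ldots,n/2;k,n)$, or $n$ is odd and $H\subseteq H_0(d_1,\ldots,d_k;k,n)$ for some $d_i\in\{(n-1)/2,(n+1)/2\}$ with odd sum.
\end{theorem}

Below half, the closest results also require $n$ to be large. In the non-partite setting, Keevash and Mycroft \cite{KM} showed that parity is the only obstruction when the co-degree is close to half the number $N$ of vertices. Keevash, Knox and Mycroft \cite{KKM} proved the same for $3$-graphs with co-degree at least $(1/3+\gamma)N$, where $\gamma>0$ is fixed. They also characterized, in terms of lattices, the $k$-graphs with co-degree at least $(1/k+\gamma)N$ and no perfect matching, and stated a multipartite version with the proof omitted. Han \cite{Han} solved the non-partite decision problem at co-degree $N/k$.

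In the partite setting, co-degree $n/k$ gives a matching of size $n-1$ \cite{HZZ,LWY2}. More generally, Han, Zang and Zhao \cite{HZZ} and Bowtell and Mycroft \cite{BM} obtained a matching of size $\min\{n-1,\sum_i a_i\}$. Bowtell and Mycroft also obtained a perfect matching when $\sum_i a_i\ge n$ and $\sum_{i\ge 2}a_i\le n/(1600k^4)$. The vertex degree threshold was recently determined by Han, Lu, Wang and Yuan \cite{HLWY}.

Our main result has no error term and does not need $n$ to be large.

\begin{theorem}\label{main}
Let $k,n\ge 3$, and let $H$ be a $k$-partite $k$-graph with partition classes of size $n$. Suppose that
$$a_1+a_2+a_3>n\qquad\mbox{or}\qquad a_1+a_2\ge n.$$
Then $H$ has no perfect matching if and only if it has a parity obstruction.
\end{theorem}

\begin{coro}\label{third}
Let $k\ge 3$ and $n\ge 1$. If $\delta_{k-1}(H)>n/3$, then $H$ has no perfect matching if and only if it has a parity obstruction. In particular, Theorem~\ref{lwy} holds for every $n\ge 4$.
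\end{coro}

The bound in Corollary~\ref{third} is best possible for all $k,n\ge 3$. To see this, let $m=\lfloor n/3\rfloor$, label the vertices by elements of $\mathbb Z_3$, and take as edges the legal $k$-sets with label sum $0$. If $3\nmid n$, use each label at least $m$ times in each class, with nonzero total sum. If $n=3m$, use each label $m$ times in each of $V_2,\ldots,V_k$. In $V_1$ use the labels $0,1,2$ respectively $m-1,m-1,m+1$ times, and let the remaining vertex count as either $0$ or $1$. (A similar exceptional vertex appears in a construction in \cite{KKM}.) The total is then $1$ or $2$. In both cases $\delta_{k-1}=m$ and there is no perfect matching.

There is no parity obstruction either. Suppose $D$ meets all edges evenly. Its indicator function on $V_i$ depends only on the label, so it gives a map $\phi_i:\mathbb Z_3\to\mathbb F_2$. As $k\ge 3$, we have $\phi_i(x+1)-\phi_i(x)=\phi_j(y+1)-\phi_j(y)$ for all $x,y$ and all $i\ne j$. This common value $\epsilon$ satisfies $3\epsilon=0$, so it is $0$. Hence $D$ is a union of classes, and of an even number of them. Taking $n=3$, we see that Theorem~\ref{lwy} fails for $n=3$.

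\medskip

{\bf Remark}. Let $W$ be a set of $n-1$ vertices meeting both $V_1$ and $V_2$, and take all legal $k$-sets that meet $W$. This well-known example has $a_i=|W\cap V_i|$, no perfect matching and no parity obstruction. So neither sum in Theorem~\ref{main} can be allowed to equal $n-1$. The previous example shows that $a_1+a_2+a_3=n$ cannot be allowed in general.

\medskip

The proof uses exchange arguments instead of absorption. As in \cite{AGS,KO}, we merge partition classes to obtain a $3$-graph, and as in \cite{AGS} we pass to an edge-maximal example. In Section~2 we define a configuration called a switch, using the hypergraphic matroid of Lor\'ea \cite{Lorea} (see also \cite{FKK}). Section~3 treats $3$-graphs with no switch, and Section~4 shows that a switch forces a parity obstruction. We handle four partition classes in Section~5 and finish in Section~6.

\section{Arrays, forests and frames}

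Fix integers $n\ge 3$, $d$ and $a$ with $3d>n$ and $2d+a>n$; note that $d\ge 2$. An {\it array} is a $3$-partite $3$-graph with classes $V,B,C$ of size $n$ and {\it no perfect matching}, in which every pair in $B\times C$ has degree at least $d$ and every pair in $V\times C$ has degree at least $a$. In Sections 2--4 we work in a fixed array.

The elements of $V$, $B$ and $C$ are called {\it vertices}, {\it columns} and {\it colors}. A {\it cell} is a pair $f=bc\in B\times C$; we denote its column by $b_f$ and its color by $c_f$. Expressions such as $v\in f$, $f\subseteq Z$ and $f=Z$ refer to the set $N(f)$ of vertices that form an edge with $f$. A cell with $N(f)=Z$ is a {\it copy} of $Z$. We use $+$ and $-$ for adding and deleting elements or sets. Since $2d+a>n$,
\begin{equation}\label{hit}
\mbox{for each vertex $v$ and color $c$, any $2d$ columns include a column $b$ with $v\in bc$.}
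\end{equation}

A {\it diagonal} is a set of cells with distinct columns and distinct colors. The columns and colors it does not use, and the cells they form, are {\it spare}. A set of cells is {\it matchable} if it has a system of distinct representatives (SDR). Thus no diagonal of $n$ cells is matchable.

A set $T$ of cells is a {\it forest} if every nonempty $Z\subseteq V$ contains at most $|Z|-1$ cells of $T$. If $Z$ contains exactly $|Z|-1$, then $Z$ is {\it tight} and these cells form a {\it tree on $Z$}. A set of at least two vertices is {\it large}; a large tight set has at least $d$ vertices. A {\it core} is a minimal large tight set, and the cells of $T$ inside it, of which there are at least $d-1$, are {\it core cells}.

\begin{lemma}\label{forest}
Let $T$ be a forest.
\begin{itemize}
\item[$(i)$] If two tight sets meet, their union and intersection are tight. So the maximal tight sets, called components, partition $V$. At most two components are large.
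\item[$(ii)$] For a cell $f\notin T$, the set $T+f$ is a forest if and only if $f$ lies in no component. If $f$ lies in a component, let $T(f)$ be the set of cells of $T$ inside the smallest tight set containing $f$. Then $|T(f)|\ge d-1$, and for each $w\in T(f)$ the set $T-w+f$ is a forest with the same components as $T$.
\item[$(iii)$] $T$ has an SDR avoiding two given vertices if and only if they are in different components. A tree on $Z$ has an SDR onto $Z-v$ for every $v\in Z$.
\item[$(iv)$] If a tight set $Z$ contains two cores, then $|Z|\ge 2d-1$. If equality holds, the cores have size $d$ and share one vertex, and the tree on $Z$ consists of $d-1$ copies of each.
\item[$(v)$] Suppose a tight set $Z$ contains exactly one core, and $w$ is a cell of that core. Then $Z$ contains no large tight set of $T-w$. Also, $w\in T(f)$ whenever $f\notin T$ lies in a component and has two vertices in $Z$.
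\end{itemize}
\end{lemma}

\pf The number of cells of $T$ inside a set is a supermodular function of the set. With $3d>n$, this gives $(i)$. The first part of $(ii)$ is immediate. A tight set of $T-w$ is tight in $T$ and does not contain $w$, so for $w\in T(f)$ it does not contain $f$. Hence $T-w+f$ is a forest. A set that contains, or is disjoint from, the component of $f$ has equally many cells in the two forests, so the components agree. Part $(iii)$ follows from Hall's theorem. Two cores share at most one vertex by $(i)$, which gives $(iv)$. In $(v)$, every large tight subset of $Z$ contains $w$. Apply this to a tight set of $T-w$, and to the intersection of $Z$ with the smallest tight set containing $f$. \qed

\medskip

A {\it circuit} is a minimal set $K$ of cells that is not a forest. Writing $N(K)$ for the union of its cells, we have $|K|=|N(K)|\ge d$, and $K-w$ is a tree on $N(K)$ for every $w\in K$. If two circuits in a matchable set have a common vertex, their common cells form a nonempty set that is not a forest, so the circuits coincide. Hence a matchable set contains at most two circuits, and they are vertex-disjoint.

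A {\it frame} is a diagonal of $n-2$ cells that is a forest. It has four spare cells, which form two {\it opposite} pairs $\{bc,b'c'\}$ and $\{b'c,bc'\}$. A {\it switch} is a frame whose spare cells do not all lie in one component. If a frame has exactly two components $X$ and $Y$, we call it a frame {\it on $(X,Y)$}; it then consists of a tree on $X$ and a tree on $Y$.

\begin{lemma}\label{frame}
Let $T$ be a frame.
\begin{itemize}
\item[$(i)$] Two opposite spare cells lie in a common component.
\item[$(ii)$] If two spare cells of the same color lie in disjoint tight sets, then $T$ has exactly two components, one containing each of these cells. In particular, every switch has exactly two components, and both are large.
\end{itemize}
\end{lemma}

\pf If $(i)$ fails, the two cells have representatives in different components, and Lemma~\ref{forest}$(iii)$ gives a perfect matching.

For $(ii)$, let the cells be $bc'$ and $b'c'$, and let $c$ be the other spare color. For each $w\in T(bc')\cup T(b'c')$, Lemma~\ref{forest}$(ii)$ gives a frame with the same components as $T$ in which $b_wc$ is spare. So by $(i)$, at least $2d$ cells of color $c$, counting $bc$ and $b'c$, lie in large components. By (\ref{hit}), every vertex is in a large component. As $|T|=n-2$, there are exactly two components. Each has fewer than $2d$ vertices, so neither contains both of the given tight sets. By $(i)$, every switch satisfies the hypothesis of $(ii)$. \qed

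\section{Arrays with no switch}

In an array with no switch, the spare cells of any frame lie in one component. Hence
\begin{equation}\label{nf}
\mbox{a frame together with two of its spare cells is never matchable.}
\end{equation}
We show that this severely restricts the ways of modifying a matching of size $n-1$.

\begin{lemma}\label{create}
Let $F$ be a diagonal of $n-2$ cells with spare columns $b,b'$ and spare colors $c,c'$, and let $S\subseteq F$ be a tree on a large set $Z$. Suppose there are a vertex $q\notin Z$ and distinct $z,z'\in Z$ such that
\begin{itemize}
\item[$(i)$] $F-S$ has an SDR onto $V-Z-q$, and $F-S+bc$ has an SDR onto $(V-Z-q)+z$, and
\item[$(ii)$] $z'\in b'c'$ and $q\in b'c$.
\end{itemize}
Then the array has a switch.
\end{lemma}

\pf Suppose not, and put $y=bc$. Since $F+y+b'c'$ is not matchable, $q\notin y$. On the other hand $F+b'c'+b'c$ is matchable, so by (\ref{nf}), $F$ contains a circuit $K$. As $F$ has an SDR avoiding $q$ and any given vertex of $Z$, the set $N(K)$ is disjoint from $Z+q$. Since $3d>n$, $K$ is the only circuit in $F$.

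Choose $u=\beta e\in K$. Then $T=F-u$ is a forest with an SDR avoiding $q$, $z$ and a vertex of $N(K)$. So $Z$ and $N(K)$ lie in distinct components $X$ and $Y$ of $T$, and $\{q\}$ is a third component. Hence $|X|,|Y|\le 2d-2$, each of $X,Y$ contains exactly one core, and every cell meets $X\cup Y$. By $(i)$, $T+y$ has an SDR avoiding $q$ and a vertex of $Y$. By changing representatives in the trees on $X$ and $Y$, we see that
\begin{equation}\label{three}
\mbox{$T+f_1+f_2+f_3$ is matchable if $q\in f_1$, $f_2$ meets $Y$, and $f_3$ meets $X$ or is $y$.}
\end{equation}
Neither the components nor (\ref{three}) are affected if we replace a core cell in $Y$ by another cell contained in $Y$.

The frame $T+b'c$ has spare cells $u$, $bc'$, $\beta c'$ and $be$. By (\ref{nf}) and (\ref{three}), none of them meets $X$, so all of them meet $Y$. The same argument applied to $T-w+u$ shows that $bc_w$ meets $Y$ for every core cell $w\subseteq Y$. Moreover $\beta c'\subseteq Y$. Otherwise $T+\beta c'$ is a frame with spare cells $y$ and $b'c$, contrary to (\ref{nf}) and (\ref{three}).

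We have $q\notin\beta e$. Also $q\notin b'e$, as otherwise the frame $T+b'e$ and its spare cells $y,bc'$ contradict (\ref{nf}). So by (\ref{hit}) there is a core cell $w$ of $T$ such that $h=b_we$ contains $q$. If $w\subseteq Y$, then the frame $T-w+\beta c'+h$ and its spare cells $y,bc_w$ contradict (\ref{nf}).

Thus $w\in S$. Consider the diagonal $T'=T-w+y+h$. By $(i)$ and Lemma~\ref{forest}$(iii),(v)$, it has an SDR avoiding any given vertex of $Z-z$ and any given vertex of $Y$. So $T'$ together with its spare cells $b'c'$ and $\beta c'$ is matchable, and $T'$ contains a circuit by (\ref{nf}). This circuit lies in $W=(V-Z-Y)+z$, and $|W|\le d$. So it consists of all cells represented in $W$, and each of them equals $W$. One of them is $y$, because in the SDR of $F-S+y$ the cells of $F$ inside $Y$ use up $Y$. Hence $q\in y$, a contradiction. \qed

\medskip

A {\it state} is a diagonal $M$ of $n-1$ cells together with an SDR; this is just a matching of size $n-1$. It has a spare cell $y$ and a {\it spare vertex} $q\notin y$. A cell $f\in M$ is {\it reachable} if there is a sequence $y=f_0,f_1,\ldots,f_m=f$ in which each $f_{i-1}$ contains the representative of $f_i\in M$. No reachable cell contains $q$, since shifting representatives would give a perfect matching. So the reachable cells do not form a forest, and $M$ has a {\it reachable circuit}. If one cell of a circuit is reachable, then all are.

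A {\it move at $t\in M$} is possible if $q\in b_tc_y$. It replaces $t$ by $b_tc_y$, represented by $q$, and yields a new state. A move at the new cell reverses it. In every state, moves are possible at $a$ or more cells.

\begin{lemma}\label{moves}
Suppose the array has no switch, and let $K$ be a reachable circuit of a state. Then
\begin{itemize}
\item[$(i)$] no move is possible at a cell of $K$, and
\item[$(ii)$] after any move, $K$ is still a reachable circuit.
\end{itemize}
\end{lemma}

\pf Let the state have diagonal $M$, spare cell $y=bc$ and spare vertex $q$. Suppose a move is possible at $t=b'c'$, and put $F=M-t$ and $Z=N(K)$.

If $t\in K$, then Lemma~\ref{create} applies with $S=K-t$. Indeed, shifting representatives along a shortest sequence from $y$ to $K$ gives the required SDR of $F-S+y$, and $t$ has a vertex $z'\ne z$. This proves $(i)$. By (\ref{hit}) it follows that
\begin{equation}\label{two}
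\mbox{if a state has two circuits, only one is reachable, and a move is possible in the other.}
\end{equation}

Suppose $(ii)$ fails for the move at $t$. Let $v$ be the representative of $t$, and put $g=b'c$ and $g^*=bc'$. The new state has diagonal $F+g$, spare cell $g^*$, spare vertex $v$, and a reachable circuit $K^*\ne K$. By $(i)$, applied to both states, $K,K^*\subseteq F$. Put $Z^*=N(K^*)$ and $W=V-Z-Z^*$. Then $|W|\le d-1$, and $F-K-K^*$ has an SDR onto $W-q-v$. By (\ref{two}), $y$ misses $Z^*+q$, so $y$ has at least two vertices in $Z$. Similarly $g^*$ has at least two vertices in $Z^*$.

Take $w\in K$. Replacing $w$ by $y$ in the original state, and changing representatives only within $Z$, gives a state with spare cell $w$ and spare vertex $q$ in which $K^*$ is not reachable. By (\ref{two}) there is $u\in K^*$ such that $h=b_uc_w$ contains $q$. Put $h'=b_wc_u$ and $F'=F-w-u+h+h'$. Since $F'+y+t$ is not matchable, $h'$ misses $Z^*$, and so it meets $Z$.

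If $g$ meets $Z^*$, then Lemma~\ref{create} applies to $F'$ and the tree $K^*-u$, with $v,g^*,g,t$ in the roles of $q,bc,b'c',b'c$. So $g$ meets $Z$. Since $F'+g+g^*$ is not matchable, $v\notin h'$. Hence $h'$ has at least two vertices in $Z$.

As $|Z|,|Z^*|\le 2d-3$, each of the trees $K-w$ and $K^*-u$ has exactly one core. Let $u'$ be a core cell of $K^*-u$. Replacing $u'$ by $g^*$ in the state on $F+g$ gives a state with spare cell $u'$ and spare vertex $v$ in which $K$ is not reachable. Apply (\ref{hit}) to $v$, the color $c_{u'}$, and the columns of $u'$, of the reachable circuit, and of the core cells of $K-w$. By $(i)$, there is a core cell $w'$ of $K-w$ such that $p=b_{w'}c_{u'}$ contains $v$. The cell $p'=b_{u'}c_{w'}$ misses $Z$, since $F-w'-u'+p+p'+g+g^*$ is not matchable. So $p'$ meets $Z^*$.

Now consider the diagonal $F'-w'-u'+p+p'+g+g^*$. Represent $h$ by $q$ and $p$ by $v$. Represent $g,h'$ by distinct vertices of $Z$, and $g^*,p'$ by distinct vertices of $Z^*$. By Lemma~\ref{forest}$(iii),(v)$, this extends to an SDR of all $n$ cells, a contradiction. \qed

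\begin{coro}\label{twotypes}
If $d+a\ge n$ and the array has a matching of size $n-1$, then it has a switch.
\end{coro}

\pf Among the $n-1$ cells of a state, at least $d$ lie in a reachable circuit and at least $a$ admit a move. Apply Lemma~\ref{moves}$(i)$. \qed

\section{Arrays with a switch}

In this section the array has a switch on $(X,Y)$. Frames and switches are on $(X,Y)$ unless we say otherwise. A cell contained in $X$ or in $Y$ is {\it pure}, of {\it type} $X$ or $Y$, and a color is {\it pure} if all its cells are. By Lemma~\ref{frame}$(i)$, opposite spare cells of a frame are pure and have the same type. For a switch $T=T_X\cup T_Y$, we name the spare columns and colors so that
$$bc,\ b'c'\subseteq X\qquad\mbox{and}\qquad b'c,\ bc'\subseteq Y.$$
This convention is preserved by exchanging $b,c$ with $b',c'$, and also by exchanging $X,b$ with $Y,b'$.

Let $r\in T_X$. Since $|X|\le 2d-1$, at most one large component of $T-r$ lies in $X$. Call it $X_r$, and put $X_r=\emptyset$ if there is none. A cell of type $X$ can replace $r$ in the tree $T_X$ if and only if it is not contained in $X_r$. If $X_r\neq\emptyset$, then $0<|X-X_r|<d$ and $|X_r|,|Y|\le 2d-2$. So each of $X_r$ and $Y$ contains exactly one core of $T-r$. In this case let $L_r$ be the set of core cells of $T-r$. Then (\ref{hit}) applies to $b,b'$ and the columns of $L_r$.

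\begin{lemma}\label{pure}
The spare colors of a switch are pure.
\end{lemma}

\pf By symmetry, suppose that $g=\beta c$ is not pure and that $r=\beta e\in T_X$. Then $b'c'\subseteq X_r$, as otherwise $g$ is a spare cell of the frame $T-r+b'c'$. By Lemma~\ref{frame}$(ii)$, $T'=T-r+g$ is a switch on some $(X',Y')$ with $X_r\subseteq X'$ and $Y\subseteq Y'$. Since $g$ meets $Y$, it lies in $Y'$. So $X'$ is tight in $T-r$, and $X'=X_r$. As $|X-X_r|<d$, all $|X|-2$ cells of $T_X-r$ lie in $X_r$. Therefore $X=X_r+v$ and $Y'=Y+v$ for some vertex $v$. By Lemma~\ref{frame}$(i)$, $be\subseteq X_r$ and $b'e\subseteq Y+v$.

If $v\in bc$, then $T-r+bc$ is a frame on $(X,Y)$, and so its opposite spare cells $b'e$ and $\beta c'$ both lie in $Y$. Thus $v$ is not in both $bc$ and $b'e$. The situation is symmetric under exchanging $T,X_r,b,c$ with $T',Y,b',e$, so we may assume $b'e\subseteq Y$.

Let $w\in L_r$. Suppose $w$ can be replaced in $T$ by a spare cell of color $c$, and in $T'$ by a spare cell of color $e$, without changing the components. Then $b_wc'$ is spare both in a frame on $(X,Y)$ and in a frame on $(X',Y')$. As $X\cap Y'=\{v\}$, it misses $v$. By Lemma~\ref{forest}$(v)$, these replacements are possible unless $w\subseteq X_r$ and $bc$ has only one vertex in $X_r$.

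Since $bc'$ and $b'c'$ also miss $v$, (\ref{hit}) shows that this exception occurs. So $d=2$ and $v\in bc$, whence $\beta c'\subseteq Y$. But now color $c'$ misses $v$ in four columns: $b$, $b'$, $\beta$, and the column of a core cell in $Y$. This contradicts (\ref{hit}). \qed

\medskip

A pure color partitions the columns into two sets according to type. Two pure colors {\it agree} if they give the same unordered partition.

\begin{lemma}\label{agree}
The spare colors of a switch agree.
\end{lemma}

\pf Call a column $\beta$ {\it normal} if $\beta c$ and $\beta c'$ have different types. The columns $b,b'$ are normal, and we must show that all columns are.

\case{1} Each of $X$ and $Y$ contains exactly one core of $T$.

By Lemma~\ref{forest}$(v)$, a core cell can be replaced in its tree by any cell of the same type.

\claim{1} For every core cell $w$, the column $b_w$ is normal. Put $w^*=bc_w$ if $b_wc$ has type $X$, and $w^*=b'c_w$ otherwise. Then $w^*$ has the same type as $w$.

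Let $t\in T_X$ and $s\in T_Y$ be core cells, and write $\sim$ for equality of types. Replacing $t$ or $s$ by a spare cell of its type and using Lemma~\ref{frame}$(i)$, we get
$$bc_t\sim b_tc,\qquad b'c_t\sim b_tc',\qquad b'c_s\sim b_sc,\qquad bc_s\sim b_sc'.$$
If $b_tc$ and $b_tc'$ both have type $X$, then $T-t+b_tc+b'c_t+bc'$ is matchable. So by symmetry we may assume that $b_tc$ has type $Y$. If $b_sc$ and $b_sc'$ both have type $X$, then $T-t-s+b_tc+bc_t+b_sc'+b'c_s$ is matchable. Exchanging $X$ and $Y$ rules out the other two ways in which $b_t$ or $b_s$ could fail to be normal. The assertion about $w^*$ follows from the display. $\Box$

\medskip

Suppose that $r=\beta e\in T$ and $\beta$ is not normal. We may assume $r\in T_X$. By Claim 1, $r$ is not a core cell, so $X_r\ne\emptyset$ and $L_r$ is the set of core cells of $T$. For any normal column $b^*$, one of the pairs $\{\beta c,b^*c'\}$ and $\{\beta c',b^*c\}$ has one cell of each type. Call it the {\it mixed pair for $b^*$}.

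\claim{2} The cells $be$ and $b'e$ miss $X-X_r$.

Suppose, say, that $be$ meets $X-X_r$. Add $be$ and the mixed pair for $b'$ to $T-r$. The cell of type $X$ in this pair meets $X_r$, so the result is matchable by Lemma~\ref{forest}$(iii)$. $\Box$

\medskip

Fix $v\in X-X_r$. By Claim 2 and (\ref{hit}), there is a core cell $w$ such that $h=b_we$ contains $v$. We may assume $w^*=bc_w$. Let $f\subseteq X$ and $f'\subseteq Y$ be the mixed pair for $b'$, and consider the diagonal
$$F=T-r-w+w^*+h+f+f'.$$
The set $T-r-w+w^*$ is a forest. Since $F$ is not matchable, $v$ and $f$ lie in one component $Z_2$ of this forest. So its components differ from those of $T-r$, which forces $w\subseteq X_r$ and $w^*\not\subseteq X_r$.

Both $Z_1=X_r$ and $Z_2$ are tight in the forest $T-r+w^*$, and $w\not\subseteq Z_2$. Hence $|Z_1\cap Z_2|\le 1$. By Lemma~\ref{forest}$(iv)$, $X=Z_1\cup Z_2$ with $|Z_1|=|Z_2|=d$, and $w^*=f=Z_2$. Also, $T_X-r$ consists of $d-1$ copies of $Z_1$ and $d-2$ copies of $Z_2$.

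Now $T'=T-w+w^*$ is a switch with spare colors $c,c'$, in which $b_w$ takes the place of $b$. Its only core in $X$ is $Z_2$. Indeed, a second core would equal $r$ and each of the $d-2$ remaining copies of $Z_1$. As $r\ne Z_1$, this would give $d=2$, and $r$ would be a second core of $T$. So Claims 1 and 2 apply to $T'$. Thus $b'e$ misses both $X-Z_1$ and $X-Z_2$, and hence $b'e\not\subseteq X$.

If $\beta c$ and $\beta c'$ have type $X$, then $f=\beta c'$. In this case $T-r+f$ is a frame with opposite spare cells $bc$ and $b'e$, contradicting $b'e\not\subseteq X$.

So they have type $Y$, and $f=b'c'$. Take $v_1\in Z_1-Z_2$. The cells $b_wc'$ and $f$ miss $v_1$, so by (\ref{hit}) there is a core cell $u$ of $T'$ such that $p=b_uc'$ contains $v_1$. Then $p$ has type $X$. So $u\ne w^*$, and by Claim 1 for $T'$, the cell $u^*=b'c_u$ has the same type as $u$.

We show that the diagonal $F-u-f+p+u^*$ is matchable, a contradiction. Its cells of type $Y$ are a tree on $Y$ and $f'$. Represent $h$ by $v$ and $p$ by $v_1$. If $u$ has type $Y$, what remains is $d-2$ copies of $Z_1$ and $d-1$ copies of $Z_2$, and these have an SDR onto $X-v-v_1$. Otherwise $u$ is a copy of $Z_2$ other than $w^*$, so $d\ge 3$. Represent $u^*$ by any vertex other than $v,v_1$. The $d-2$ copies of each of $Z_1,Z_2$ then have an SDR onto the rest of $X$. This completes Case 1.

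\medskip

By symmetry we may now assume that $X$ contains two cores $Z_1,Z_2$. Then $|X|=2d-1$, $|Y|=d$, $n=3d-1$ and $a\ge d$.

For any switch $T$, let $A=T_Y+b'c+bc'$, a diagonal of $d+1$ copies of $Y$. For distinct $i,j\in A$, the set $T_X\cup(A-i-j)$ is a frame, so $b_ic_j$ and $b_jc_i$ are pure and have the same type. {\it Join} $i$ and $j$ if this type is $X$, that is, if the frame is a switch. In particular $b'c$ and $bc'$ are joined.

If $i$ and $j$ are joined, then every other $l\in A$ is joined to one of them. Otherwise, replacing $i,j,l$ in $T_X\cup A$ by $b_jc_i,b_lc_j,b_ic_l$ gives a matchable diagonal. So the graph on $A$ is connected. By Lemma~\ref{pure}, all colors of $A$ are pure. By Case 1, they all agree if $T_X$ has only one core.

\case{2} $X$ contains two cores and $d\ge 3$.

Take $l\in T_Y$, $v_1\in Z_1-Z_2$ and $v_2\in Z_2-Z_1$. Of the $3d-1$ cells of color $c_l$, at least $d$ have type $Y$, at least $d$ contain $v_1$, and at least $d$ contain $v_2$. So one of them, say $p$, has type $X$ and contains both $v_1$ and $v_2$. For every $t\in T_X$, the set $T_X-t+p$ is a tree on $X$, and it has only one core since $d\ge3$. We choose $t\in T_X$ and $j\in A$ as follows.
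\begin{itemize}
\item If $b_p=b_t$ for some $t\in T_X$, take this $t$ and any $j$ joined to $l$.
\item Otherwise $b_p=b_j$ for some $j\in A$ joined to $l$. This $j$ is also joined to $b'c$ or $bc'$. So color $c_j$ has type $Y$ in at most $d-1$ columns of $A$, and we can take $t\in T_X$ with $b_tc_j$ of type $Y$.
\end{itemize}
In both cases $(T_X-t+p)\cup(A-l-j)$ is a frame in which the two spare cells of color $c_j$ have different types. It is therefore a switch, with only one core in $X$. Its set $A$ includes the colors of $A-l$, and in particular $c$ and $c'$. So $c$ and $c'$ agree.

\case{3} $X$ contains two cores and $d=2$.

Here $n=5$, $|X|=3$ and $|Y|=2$. Number the cells of $A$ as $1,2,3$, with $3$ joined to $1$ and $2$, and number the cells of $T_X$ as $4,5$. Let $m_{ij}$ be the cell with the color of $i$ and the column of $j$. A permutation $\pi$ stands for the diagonal $\{m_{i\pi(i)}\}$. Put $P=m_{55}$, a set of two vertices. We use two facts.
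\begin{itemize}
\item[(a)] Each vertex lies in at least two cells of each color. So a pure color has two or three cells of type $Y$, and at most one copy of $P$. If it has three cells of type $Y$, the other two equal $X$.
\item[(b)] Let $\pi$ fix $5$, and regard its cell of color $4$ as having type $X$ or $Y$, chosen so that it meets that set. If $\pi$ then has exactly two cells of type $Y$, all its cells contained in $X$ equal $P$. Otherwise $\pi$ is matchable by Hall's theorem.
\end{itemize}

Suppose $1$ and $2$ are joined. By (a), each of the colors $1,2,3$ has type $Y$ in column $4$ or $5$. After renumbering, $m_{14}$ and $m_{24}$ have type $Y$. If $m_{43}$ meets $X$, apply (b) to $(1\,4\,3)$ and $(2\,4\,3)$. Otherwise apply it to $(1\,4\,3\,2)$ and $(2\,4\,3\,1)$. Either way $m_{31}=m_{32}=P$, contrary to (a).

So $m_{12}$ and $m_{21}$ have type $Y$. If the colors $1,2,3$ do not all agree, we may assume that $m_{14}$ and $m_{34}$ have the same type.

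Suppose this type is $Y$. Then $m_{13}=X$ by (a). Applying (b) to $(3\,4\,1)$ and $(3\,4\,2\,1)$, we see that $m_{41}$ and $m_{42}$ miss $X$. Now $(1\,4)(2\,3)$ and $(1\,4\,2\,3)$ give $m_{32}=m_{31}=P$, contrary to (a).

Suppose it is $X$. Then $m_{35}$ has type $Y$ by (a). If $m_{43}$ meets $Y$, then $(1\,4\,3)$ and $(1\,4\,3\,2)$ give $m_{31}=m_{32}=P$. So $m_{43}\subseteq X$, and $(3\,4)$ gives $m_{34}=m_{43}=P$. Two cells of color $4$ meet $Y$, so $m_{41}$ or $m_{42}$ does. Then $(3\,4\,1)$ or $(3\,4\,2\,1)$ gives $m_{13}=P$. By (a), $m_{14}$ and $m_{15}$ have type $X$ and differ from $P$. If $m_{51}$ meets $Y$, then $(1\,5)(3\,4)$ is matchable. If not, $(1\,4\,3\,5)$ is matchable. This is the final contradiction. \qed

\begin{lemma}\label{key}
There is a partition $B=B^0\cup B^1$ and a map $\psi:C\to\mathbb F_2$ such that, for $\beta\in B^i$, the cell $\beta e$ has type $X$ if $\psi(e)=i$ and type $Y$ otherwise. Moreover, any two colors with different values of $\psi$ are the spare colors of a switch.
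\end{lemma}

We call $B^0,B^1$ the {\it sides} and $\psi(e)$ the {\it class} of $e$.

\medskip

\pf Let $T$ be any switch and $r=\beta e\in T$. We show that some switch has as its spare colors $e$ and one of $c,c'$. By Lemmas~\ref{pure} and~\ref{agree}, this gives the first assertion. The second follows by applying it at most twice, since the spare colors of a switch have different classes.

The sides are given by $c$. By symmetry assume $r\in T_X$ and that $\beta$ is on the same side as $b$. It suffices to find a frame whose spare colors are $e,c'$ and whose spare columns are on different sides. If some $f\in\{bc,\beta c\}$ is not contained in $X_r$, take $T-r+f$.

Otherwise pick $v\in X-X_r$. By (\ref{hit}) there is $w\in L_r$ such that $h=b_wc$ contains $v$. Then $h$ has type $X$, so $b_w$ is on the same side as $b$. Replacing $w$ in $T$ by whichever of $bc,bc'$ has the type of $w$ gives a switch with spare color $c_w$. So $c_w$ is pure and agrees with $c$, and $p=\beta c_w$ has the same type as $w$. If $p\subseteq X_r$ or $p\subseteq Y$, take $T-r-w+p+h$. If not, take $T-r-w+bc+p$. In each case one new cell replaces $w$ without changing the components of $T-r$, and the other completes the tree on $X$. \qed

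\medskip

Define $\phi$ to be $1$ on $Y$, on $B^1$ and on the colors of class $1$, and $0$ elsewhere. Then $\phi$ sums to $0$ modulo $2$ on every edge. A switch together with $bc$ and $b'c'$ has $|Y|-1$ cells of type $Y$. Hence
\begin{equation}\label{odd}
\sum_{x\in V\cup B\cup C}\phi(x)\equiv |Y|+(|Y|-1)\equiv 1\pmod 2,
\end{equation}
and the array has a parity obstruction. To compare different arrays we need one more lemma.

\begin{lemma}\label{build}
Suppose also that $d+2a>n$. Let $F$ be a diagonal with $|X|-1$ cells of type $X$ and $|Y|-1$ cells of type $Y$. Then some frame on $(X,Y)$ has the same spare cells as $F$.
\end{lemma}

\pf Among all such diagonals with the given spare cells, choose $F$ and a forest $T\subseteq F$ with $|T|$ maximum. Suppose that $F-T$ has a cell $u_0$, say of type $X$. Then $u_0$ lies in a component $X_0\subsetneq X$ of $T$, the only large one in $X$. Put $K=T(u_0)+u_0$, so $|K|\ge d$, and fix $v\in X-X_0$. Also $Y$ contains a large component of $T$, and it has one core since $|Y|\le 2d-2$. Let $L$ be the set of its core cells, so $|L|\ge d-1$.

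Let $u\in K$ and $s\in L$. By Lemma~\ref{forest}$(ii)$ we may assume $u\notin T$. By Lemma~\ref{key}, the cells $b_sc_u$ and $b_uc_s$ have different types. The first has type $X$ if $b_u,b_s$ are on the same side, and the second otherwise. We may replace $u,s$ in $F$ by these two cells, and the one of type $Y$ can replace $s$ in $T$. By maximality, the one of type $X$ lies in $X_0$, and so misses $v$.

A color having type $X$ on $B^i$ misses $v$ in at most $|B^i|-a$ columns of $B^i$. Both sides have at least $a$ columns, so $|B^i|-a\le n-2a<d$. Let $p_i$ be the number of cells of $K$ with column in $B^i$. If $s\in L$ has its column in $B^{1-i}$, then color $c_s$ shows that $p_i\le |B^i|-a$. If $L$ has columns on both sides, this gives $d\le p_0+p_1\le n-2a$, a contradiction.

So assume all columns of $L$ are in $B^0$. Then $p_1<d$, so some $u\in K$ has its column in $B^0$. Color $c_u$ misses $v$ in $b_u$ and in all columns of $L$. Hence $d\le |B^0|-a$, again a contradiction. \qed

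\section{Hypergraphs with four partition classes}

A {\it parity labeling} of $H$ is a map $\phi:V(H)\to\mathbb F_2$ with sum $0$ on every edge and sum $1$ on $V(H)$. These maps are the indicator functions of parity obstructions.

\begin{lemma}\label{four}
Let $a_1\ge a_2\ge a_3$ be integers with $a_1+a_2<n<a_1+a_2+a_3$. Let $H$ be a $4$-partite $4$-graph with classes of size $n$ and no perfect matching. Suppose that, for $i=1,2,3$, every legal $3$-set disjoint from $V_i$ has degree at least $a_i$. Then $H$ has a parity labeling that is not constant on $V_1$.
\end{lemma}

\pf Note that $a_3\ge 2$ and $n\ge 5$. By adding edges as long as no perfect matching appears, we may assume that $H$ has a matching of size $n-1$.

Let $\{j,l\}=\{2,3\}$, and let $C$ be a set of $n$ disjoint pairs in $V_l\times V_4$. Then $H$ induces an array $H(j,C)$ with vertices $V_1$, columns $V_j$, colors $C$, and parameters $d=a_1$ and $a=a_j$. To {\it swap} two colors $z\gamma,z'\gamma'\in C$ is to replace them by $z'\gamma,z\gamma'$.

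\claim{1} Some array $H(j,C)$ has a switch.

Suppose not. A matching $M$ of size $n-1$ is a state in one array with $j=2$ and in one with $j=3$, and these have the same circuits and reachable cells. Call the corresponding moves $2$-moves and $3$-moves. Fix a reachable circuit $K\subseteq M$, so $|K|\ge a_1$. By Lemma~\ref{moves}, $K$ survives any sequence of moves, and no move is ever possible at an edge of $K$.

Let $x$ be the uncovered $4$-set. Form a digraph on $M+x$, with $f\to f'$ if replacing the $V_2$-vertex of $f$ by that of $f'$ gives an edge. Out-degrees, counting loops, are at least $a_2$. No cycle passes through $x$, as $H$ has no perfect matching. A path from $x$ gives a sequence of $2$-moves, so it avoids $K$. Let $L$ be a strong component that can be reached from $x$ and has no outgoing arcs. Then $L\subseteq M-K$ and $|L|\ge a_2$.

A $3$-move is possible at $a_3$ or more edges of $M-K$. Since $a_1+a_2+a_3>|M|$, one is possible at some $t\in L$. After this move, the new uncovered set $x'$ contains the $V_2$-vertex of $t$, so in the new digraph every member of $L-t$ has a path to $x'$. The out-neighbors of $x'$ therefore avoid $L-t$, $x'$ and $K$. Thus $a_2\le n-a_2-a_1$, which contradicts $a_1+2a_2>n$. $\Box$

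\claim{2} Some array $H(2,C)$ has a switch.

Suppose not. Then some $H(3,C)$ has a switch, and Lemma~\ref{key} applies to it. Let $z\gamma,z'\gamma'\in C$ have different classes, and take a switch $T$ with these spare colors and spare columns $b,b'$. The triples of $T$ also form a frame in an array with columns $V_2$ and spare colors $b\gamma,b'\gamma'$. This frame is not a switch, so the triples $zb\gamma$ and $z'b\gamma$ have the same type. The same holds with $b'$ in place of $b$.

Hence $T$ is still a switch after we swap $z\gamma$ and $z'\gamma'$. Apply Lemma~\ref{key} to the new array. The sides are unchanged, since $n-2$ colors are unchanged. The color $z'\gamma$ has the class of $z\gamma$, and $z\gamma'$ has the other class.

Fix $\gamma$. Any $z''\in V_2$ can be paired with $\gamma$ by at most two such swaps: if its color has the same class as that of $\gamma$, first swap it with a color of the other class. So all pairs $z''\gamma$ have the same class. Then some triple in $V_1\times V_3\times\{\gamma\}$ has degree $0$, a contradiction. $\Box$

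\medskip

Fix $X,Y$ and the sides $B^0,B^1\subseteq V_2$ given by such a switch and Lemma~\ref{key}. Call $e\in V_3\times V_4$ {\it good}, of class $\psi(e)$, if its cells have the types described in that lemma. A pure color whose type is constant on each side is good, because both types must occur. Call $C$ {\it good} if all its colors are good and $H(2,C)$ has a switch on $(X,Y)$. There is at least one good $C$.

Let $C$ be good, and let $\tilde c,\tilde e$ arise by swapping $c,e\in C$. A frame on $(X,Y)$ with spare colors $c,e$ and spare columns $b,b^*$ is also a frame after the swap. So by Lemma~\ref{frame}$(i)$,
\begin{equation}\label{same}
\mbox{$b\tilde c$ and $b^*\tilde e$ are pure and have the same type.}
\end{equation}
Since $a_1+2a_2>n$, Lemma~\ref{build} shows that (\ref{same}) needs only a diagonal with these spare cells, $|X|-1$ cells of type $X$ and $|Y|-1$ of type $Y$. Permuting columns within sides and colors within classes preserves types. So the existence of such a diagonal depends only on the sides of $b,b^*$ and the classes of $c,e$.

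\claim{3} If $c,e$ have different classes, then $\tilde c,\tilde e$ are good and have different classes, and the swap leaves $C$ good.

Some switch has spare colors $c,e$, and its spare columns are on different sides. So (\ref{same}) holds for all $b,b^*$ on different sides. Hence $\tilde c,\tilde e$ are good and of different classes, and the switch remains a switch. $\Box$

\claim{4} Every pair $z\gamma\in V_3\times V_4$ is good.

Let $C$ be good, and let $c,e\in C$ contain $\gamma,z$ respectively. By Claim 3 and symmetry, we may assume that $c\ne e$ and that both have class $0$.

Suppose at most $a_3$ colors of $C$ have class $0$. Take $q\in Y$ and $b\in B^0$. At least $a_3$ vertices $z'\in V_3$ form an edge with $q,b,\gamma$, and the $V_3$-vertex of $c$ is not one of them. So one such $z'$ lies in a color of class $1$. Swap that color with $c$. By Claim 3 we get a good set of colors, in which $z'\gamma$ has class $1$. Now Claim 3, applied to $z'\gamma$ and $e$, shows that $z\gamma$ is good.

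So suppose more than $a_3$ colors have class $0$, and take a switch. It has a cell with column in $B^0$ and color of class $0$. Otherwise its $|X|-1$ cells of type $X$ and its $|B^0|-1$ cells with column in $B^0$ are distinct and have colors of class $1$. With one spare color, this gives at least $a_1+a_2-1\ge n-a_3$ colors of class $1$, a contradiction.

Replace this cell by the spare cell of the same type whose color has class $1$. We get a diagonal with two spare columns in $B^0$ and two spare colors of class $0$. The same argument, with $Y$ for $X$, works for $B^1$. So (\ref{same}) holds for all distinct $b,b^*$ on the same side. Hence $\tilde c=z\gamma$ is pure, and has constant type on any side with at least three columns. There is such a side, as $n\ge5$. If the other side has only two columns, both have the other type, since $a_2\ge2$. So $z\gamma$ is good. $\Box$

\claim{5} $\psi(z\gamma)$ is the sum of a function of $z$ and a function of $\gamma$.

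First, for any good $C$ and distinct $c,e\in C$,
\begin{equation}\label{swap}
\psi(\tilde c)+\psi(\tilde e)=\psi(c)+\psi(e).
\end{equation}
For different classes this is Claim 3. For equal classes, take a switch with spare color $c$. Replace its cell of color $e$ by the spare cell of the same type whose color is not $c$. The new spare columns are on the same side, so (\ref{same}) gives (\ref{swap}).

Write a good $C$ as $\{z_i\gamma_i:1\le i\le n\}$, and call $\psi(z_i\gamma_i)$ the class of $i$. Put $\theta_{ij}=\psi(z_i\gamma_j)+\psi(z_j\gamma_j)$. Then $\theta_{ii}=0$, and $\theta_{ij}=\theta_{ji}$ by (\ref{swap}). If $i,j$ have different classes, swap their colors and apply (\ref{swap}) to $z_i\gamma_j$ and $z_l\gamma_l$. This gives $\theta_{il}=\theta_{ij}+\theta_{lj}$, which also holds trivially for $l\in\{i,j\}$.

Fix $i_0$ of class $0$ and $j_0$ of class $1$, and put $\lambda_l=\theta_{lj_0}$. Then $\theta_{il}=\lambda_i+\lambda_l$ for $i$ of class $0$. For $i$ of class $1$, we get $\theta_{il}=\theta_{ii_0}+\theta_{li_0}=\lambda_i+\lambda_l$ as well. $\Box$

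\medskip

Let $\phi$ be the indicator of $Y\cup B^1$ on $V_1\cup V_2$, and use the two functions of Claim 5 on $V_3$ and $V_4$. By Claim 4, $\phi$ sums to $0$ on every edge. By (\ref{odd}), its total sum is $1$. \qed

\section{Conclusion}

\noindent{\bf Proof of Theorem~\ref{main}.} Suppose $H$ has no perfect matching. We must find a parity labeling. Since $H$ is not complete, $a_1<n$, and so $a_2\ge1$. Put $m=2$ if $a_1+a_2\ge n$, and $m=3$ otherwise.

We may assume $k>m$. Indeed, if $k=m=3$, add a fourth class and extend each edge by each of its vertices. A parity labeling of this $4$-graph is constant on $V_4$, and adding this constant on $V_3$ gives a parity labeling of $H$.

Let $\Pi=V_{m+1}\times\cdots\times V_k$. For each set $C$ of $n$ disjoint members of $\Pi$, the hypergraph $H$ induces an $(m+1)$-graph with classes $V_1,\ldots,V_m,C$ and no perfect matching. This has a parity labeling $\phi_C$ that is not constant on $V_1$. For $m=3$, this is Lemma~\ref{four}. For $m=2$, add edges until there is a matching of size $n-1$, and apply Corollary~\ref{twotypes}, Lemma~\ref{key} and (\ref{odd}), with $d=a_1$ and $a=a_2$.

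Any one $\gamma\in C$ determines $\phi_C$ on each of $V_1,\ldots,V_m$ up to an additive constant. To see this, fix $\gamma$, and also a vertex of $V_3$ if $m=3$. The pairs completing them to an edge form a bipartite graph on $V_1\cup V_2$ with no isolated vertices. Each of its components has at least $a_1>n/3$ vertices in $V_1$, and $\phi_C$ is constant on these. So there are exactly two components, and they determine $\phi_C$ on $V_1$ and $V_2$ up to constants. If $m=3$, every vertex of $V_3$ lies in an edge with $\gamma$, which determines $\phi_C$ on $V_3$ up to a constant.

As $n\ge3$, any two members of $\Pi$ are both disjoint from some member of $\Pi$, and disjoint members lie in a common $C$. Adding a constant to $\phi_C$ on both $V_i$ and $C$ gives another parity labeling. So we may assume that all $\phi_C$ equal one map $\phi$ on $V_1\cup\cdots\cup V_m$. Then $\psi(\gamma)=\phi_C(\gamma)$ does not depend on $C$, since $\gamma$ lies in an edge. The sum $\sum_{\gamma\in C}\psi(\gamma)$ does not depend on $C$ either.

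It remains to write $\psi$ as a sum of functions of the separate coordinates, since these extend $\phi$ to a parity labeling of $H$. (Over the reals, this is a known fact about assignment problems; see \cite{CK}.) There is nothing to prove if $k=m+1$. Otherwise fix $i>m$ and distinct $u,u'\in V_i$. For a tuple $\eta$ of the other coordinates of $\Pi$, put $\Delta(\eta)=\psi(u\eta)+\psi(u'\eta)$. If $\eta,\eta'$ are disjoint, choose $C$ containing $u\eta$ and $u'\eta'$, and exchange $u$ and $u'$. This gives $\Delta(\eta)=\Delta(\eta')$. As $n\ge3$, $\Delta$ is constant, and so $\psi$ has the required form. \qed

\medskip

\noindent{\bf Proof of Corollary~\ref{third}.} The first assertion is trivial for $n=1$, and follows from Theorem~\ref{main} for $n\ge3$. If $n=2$ and there is no perfect matching, then $H$ has no two complementary edges, so $|E(H)|\le 2^{k-1}$. Hence every legal $(k-1)$-set has degree exactly $1$. So $H\cong H_0(1,\ldots,1;k,2)$, and $k$ is odd.

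Now let $n\ge4$ and $\delta_{k-1}(H)\ge\lfloor n/2\rfloor>n/3$, and suppose $H$ has no perfect matching. Let $D$ be a parity obstruction, and put $d_i=|D\cap V_i|$. If $D$ were a union of classes, any edge would show that $|D|$ is even. So $0<d_i<n$ for some $i$. For $j\ne i$, legal $(k-1)$-sets disjoint from $V_j$ then meet $D$ with both parities, so $\min\{d_j,n-d_j\}\ge\lfloor n/2\rfloor$. The same bound now follows for $i$. If $n$ is odd, this is the second alternative of Theorem~\ref{lwy}. If $n$ is even, then all $d_i=n/2$, $kn/2$ is odd, and the degree condition forces $H\cong H_0(n/2,\ldots,n/2;k,n)$. \qed

\medskip

A switch has two large components, so none exists when $a_1>n/2$. In that case the proof shows that either hypothesis of Theorem~\ref{main} gives a perfect matching, which extends the theorem of \cite{AGS}. We have not determined which triples with $a_1+a_2+a_3=n$ and $a_3>0$ admit an obstruction other than parity. The example in Section~1 shows that $(n/3,n/3,n/3)$ does.

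\end{document}
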